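\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}_{\varsigma}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\hat{\mathbf{X}}^{\otimes 2}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\newcommand{\tg}{\tilde g}
\newcommand{\vs}{v_{\sharp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Strong stabilizing selection from the gene's-eye view:\\ the Bulmer effect on the timescale of genetic drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
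\maketitle

\begin{abstract}
The theory of stabilizing selection on a polygenic trait rests on three approximations: the trait is normally distributed, its mean is an Ornstein--Uhlenbeck process, and each locus follows a Wright--Fisher diffusion with underdominance. We derive all three, together with their corrections, from an individual-based model with $N$ sexual haploid individuals, $L$ unlinked loci, mutation and Gaussian selection. The parameters $N$ and $L$ go to infinity together, with $N$ at least proportional to $L$ and at most polynomial in $L$, and the population is followed for a number of generations of order $N$. Allele frequencies converge to independent copies of a constrained McKean--Vlasov diffusion. This diffusion has the classical coefficients if and only if $N\gg L$. When $N$ is of order $L$, fitness differences between individuals are of order one and linkage disequilibrium survives in the limit: it reduces the trait variance, the underdominance and the effective population size, each by an explicit factor. In all cases the trait distribution stays within $L^{-1/2+o(1)}$ of the Gaussian given by Bulmer's recursion.
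\end{abstract}

\tableofcontents

\section{Introduction}
This article derives the classical theory of stabilizing selection on a polygenic trait from a finite population of Mendelian genomes. That theory is the usual framework for reading the results of genome-wide association studies in evolutionary terms \cite{Simons,HS}, and we would like to know which of its formulas become exact when the number of loci is large.

Its ingredients were found separately. Fisher \cite{Fisher} explained why a trait determined by many genes should be Gaussian. Wright \cite{Wright} and Robertson \cite{Rob56} found that selection for an intermediate value acts at each locus against the rarer allele, an effect known as underdominance. Lande \cite{Lande} described the fluctuations of the trait mean. Two further effects are due to the associations that selection creates between loci, even unlinked ones. Negative linkage disequilibrium lowers the variance of the trait (Bulmer \cite{Bulmer}), and heritable differences in fitness speed up genetic drift (Robertson \cite{Rob61}).

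Two rigorous approaches are close to ours. Barton, Etheridge and V\'eber \cite{BEV,BEV2} obtain Fisher's infinitesimal model from Mendelian inheritance at $L$ loci, on a general pedigree. Their error grows by about $L^{-1/2}$ per generation, so their horizon is about $\sqrt L$ generations. Underdominance needs at least of order $L$ generations to act. Courau, Lambert and Schertzer \cite{CLS} introduced the gene's-eye view, in which the trait is deduced from a mean-field limit for the allele frequencies. They work with the $L$-locus diffusion, on the timescale of genetic drift, with selection of strength $L$ and a recombination rate $\rho\gg L^2\ln L$. In that regime underdominance and linkage disequilibrium both vanish in the limit. They single out selection of strength $L^2$ as the scaling which should lead to the classical theory, as used in \cite{HS}, and leave it open. Recent analyses of strong selection \cite{CLS2,DJ} start from the diffusion at linkage equilibrium.

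We treat selection of strength $L^2$ directly in the discrete model underlying \cite{CLS}, with free recombination at every birth. We assume neither normality nor linkage equilibrium after the first generation, and the latter turns out to fail in part of the range that we cover.

\subsection{Definition of the model}
Each generation consists of $N$ individuals with genotypes in $\{-1,+1\}^L$. Locus $\ell$ has an effect $a_\ell\in[0,1]$, and the trait of a genotype $g$ is $Z(g)=\frac1L\sum_\ell a_\ell g^\ell$. Fix $\kappa>0$ and $\theta^{(+)},\theta^{(-)}\ge0$, and let $z^*$ be the optimum. The $N$ individuals of the next generation are produced independently, as follows.
\begin{enumerate}
\item[(S)] Two parents are drawn independently, with probabilities proportional to $\exp\big(-\frac{L^2}{N}\kappa(Z-z^*)^2\big)$.
\item[(R)] At each locus independently, the child copies one of its two parents, chosen uniformly.
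\item[(M)] Each locus mutates independently, from $-1$ to $+1$ with probability $\theta^{(+)}/N$ and from $+1$ to $-1$ with probability $\theta^{(-)}/N$.
\end{enumerate}
Within a population, $Z$ varies on the scale $L^{-1/2}$. We therefore write the fitness as $w(Y)$, where
\[
Y:=\sqrt L\,(Z-z^*),\qquad w(y):=e^{-sy^2/2},\qquad s:=\frac{2\kappa L}{N}.
\]
Let $\X_k$ be the empirical distribution of genotypes in generation $k$, let $P_k$ be the law of $Y$ under $\X_k$, and let $p_k^\ell$ be the frequency of the $+1$ allele at locus $\ell$. The \emph{genic variance}
\[
\sigma_k^2:=\frac4L\sum_\ell a_\ell^2\,p_k^\ell(1-p_k^\ell)
\]
is the variance that $Y$ would have at linkage equilibrium.

The parameters $N$, $z^*$, $(a_\ell)$ and the initial condition depend on $L$. We let $L\to\infty$ under two assumptions, which are in force throughout.
\begin{enumerate}
\item[(A1)] $s\to s_\infty\in[0,\infty)$, and $N\le L^{C_0}$ for some constant $C_0$.
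\item[(A2)] In generation $0$ all $NL$ alleles are independent, and an allele at locus $\ell$ is $+1$ with probability $p_\circ^\ell$. The initial distance to the optimum $\mu_0:=\EE[\X_0[Y]]$ stays bounded. The measure $\frac1L\sum_\ell\delta_{(a_\ell,p^\ell_\circ)}$ converges to the law of a pair $(a,f_0)$ with $\EE[a^2f_0(1-f_0)]>0$.
\end{enumerate}
No smallness is required of $\kappa$ or $s_\infty$.

\subsection{Propagation of chaos}
For $s\ge0$ and $\sigma^2>0$, let $q$ be the unique root in $(0,1]$ of
\begin{equation}\label{eq:q}
(1-q)(2-q)=s\sigma^2q,
\end{equation}
and set
\begin{equation}\label{eq:coef}
V:=\frac{\sigma^2}{2-q},\qquad \Lambda:=\frac{q}{(2-q)^2},\qquad \varrho:=\frac{4(1-q)}{4-q^2},\qquad \Gamma:=\frac1{\sqrt{1-\varrho^2}} .
\end{equation}
If $s=0$, then $V=\sigma^2$ and $\Lambda=\Gamma=1$. If $s>0$, then $V<\sigma^2$ and $\Lambda<1<\Gamma$. With $\overline\Theta(x):=\theta^{(+)}(1-x)-\theta^{(-)}x$, the limit equation for a typical locus, of effect $a$, is
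\begin{equation}\label{eq:limit}
\dd f_t=\Big(\lambda_t\,a+4\kappa\bar\Lambda_t\,a^2(2f_t-1)\Big)f_t(1-f_t)\,\dd t+\overline\Theta(f_t)\,\dd t+\sqrt{\bar\Gamma_t\,f_t(1-f_t)}\,\dd B_t .
\end{equation}
Here $B$ is a Brownian motion independent of $(a,f_0)$, the coefficients $\bar\Lambda_t,\bar\Gamma_t$ are given by \eqref{eq:coef} at $(s_\infty,\bar\sigma_t^2)$, and
\[
\bar\sigma_t^2:=4\EE[a^2f_t(1-f_t)],\qquad
\lambda_t:=-\frac4{\bar\sigma_t^2}\,\EE\Big[4\kappa\bar\Lambda_ta^3(2f_t-1)f_t(1-f_t)+a\overline\Theta(f_t)\Big].
\]
Thus $\lambda_t$ is the Lagrange multiplier which keeps the trait mean $\EE[a(2f_t-1)]$ constant.

\begin{thm}\label{thm:chaos}
Equation \eqref{eq:limit} has a solution with $\bar\sigma_t>0$ for all $t\ge0$, and it is unique in law. Interpolate $k\mapsto p_k^\ell$ linearly. For every $T>0$,
\[
\frac1L\sum_{\ell=1}^L\delta_{\left(a_\ell,\;(p^\ell_{tN})_{t\le T}\right)}\ \longrightarrow\ \mathscr L\big(a,(f_t)_{t\le T}\big)
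\]
in probability, for the weak topology on probability measures on $[0,1]\times\mathcal C([0,T])$.
\end{thm}
Equivalently, any fixed number of loci chosen at random converge to independent copies of $(a,f)$. For $N\gg L$ we recover Robertson's underdominant term. For $N$ of order $L$ this term is multiplied by $\bar\Lambda_t$, and the effective population size is $N/\bar\Gamma_t$.

\subsection{Trait distribution}
Bulmer's recursion, driven by the genic variance of our population, is
\begin{equation}\label{eq:bulmer}
\mu_{k+1}=\frac{\mu_k}{1+sV_k},\qquad V_{k+1}=\frac{V_k}{2(1+sV_k)}+\frac{\sigma_k^2}2,\qquad V_0=\sigma_0^2 .
\end{equation}
Let $d_K$ be the Kolmogorov distance. Let $\mathsf C_k$ be the $L\times L$ covariance matrix of $g$ under $\X_k$, whose off-diagonal entries are the linkage disequilibria.

\begin{thm}\label{thm:trait}
For every $T,\delta>0$, with probability tending to one, we have for all $k\le TN$
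\[
d_K\big(P_k,\Nor(\mu_k,V_k)\big)+\big|\X_k[Y]-\mu_k\big|+\big|\mathbf{Var}_{\X_k}[Y]-V_k\big|\le L^{-1/2+\delta},\qquad \|\mathsf C_k\|_{\rm op}\le L^\delta .
\]
For each $t>0$, $V_{\lfloor tN\rfloor}$ converges in probability to the value of $V$ in \eqref{eq:coef} at $(s_\infty,\bar\sigma^2_t)$.
\end{thm}
The exponent $1/2$ cannot be improved: if all effects equal $1$, then $P_k$ lives on a lattice of mesh $2L^{-1/2}$.

\subsection{Trait mean}
The fluctuations of the mean take their simplest form when individuals are weighted by their \emph{reproductive value}, that is, by their expected long-term contribution to the gene pool. It is given by
\begin{equation}\label{eq:v}
v(y):=\sqrt{1+\beta V}\;e^{-\beta y^2/2},\qquad \beta:=\frac{4s}{4-q}.
\end{equation}
Write $v_k$ for this function at $(s,\sigma_k^2)$, and let $\Delta_k:=L\,\X_k[(Z-z^*)v_k(Y)]$.

\begin{thm}\label{thm:mean}
Fix $t>0$, evaluate \eqref{eq:q} and \eqref{eq:coef} at $(s_\infty,\bar\sigma_t^2)$, and set
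\[
\Delta^*:=\frac{1-\varrho}{qV}\,\EE\left[\frac{12q^2a^3(2f_t-1)f_t(1-f_t)}{(2-q)(4-q^2)}+\frac{a\overline\Theta(f_t)}\kappa\right].
\]
\begin{enumerate}
\item If $s_\infty>0$, then $(\Delta_{\lfloor tN\rfloor+j})_{j\ge0}$ converges in law to the stationary Gaussian sequence with mean $\Delta^*$ and covariance $\frac{\Gamma(1-\varrho)}{2\kappa q(1+q)(1+\varrho)}\,q^{|j-j'|}$.
\item If $s_\infty=0$, then $\Delta^*=-\lambda_t/(4\kappa)$, and the finite-dimensional distributions of $(\Delta_{\lfloor tN+uN/L\rfloor})_{u\ge0}$ converge to those of the stationary solution of
\[
\dd\Delta_u=-2\kappa\bar\sigma_t^2(\Delta_u-\Delta^*)\,\dd u+\bar\sigma_t\,\dd B_u .
\]
If $N\ge L^{1+\delta}$ for some $\delta>0$, the weight $v_k(Y)$ can be omitted from $\Delta_k$.
\end{enumerate}
\end{thm}

\subsection{Significance and extensions}
\subsubsection{The strength of recombination}
In the units of \cite{CLS}, recombination at every birth means $\rho=N$. It was anticipated there that selection of strength $L^2$ would call for even more recombination than $\rho\gg L^2\ln L$. In our model $\rho$ of order $L$ is enough for propagation of chaos, and $\rho\gg L$ is necessary and sufficient for the limit to have the coefficients computed at linkage equilibrium. So asymptotic independence of the loci does not justify neglecting linkage disequilibrium.

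\subsubsection{The Bulmer and Robertson effects}
The corrections are not small. For $s\sigma^2=0.05$ we have $\Lambda\approx0.87$. For $s\sigma^2=1$ we have $V/\sigma^2\approx0.71$, $\Lambda\approx0.29$ and $1/\Gamma\approx0.89$. The value of $V$ is Bulmer's \cite{Bulmer}. That his linkage disequilibria slow down selection at individual loci was shown by Negm and Veller \cite{NV}, by a formal separation of timescales and by simulation, for general linkage maps. The factor $\Lambda$ is the form this effect takes here. The relation between genetic drift and the variance of long-term contributions goes back to \cite{Rob61,WT}, and the relation between contributions and reproductive value was studied in \cite{BE}. What we add is a proof that these effects, with the values \eqref{eq:coef}, give the exact limit of a Mendelian population over times in which allele frequencies change by order one.

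\subsubsection{Genetic structure}
We do not treat physical linkage, diploidy, pleiotropy, environmental variance or unbounded effects. In particular our theorems do not contain those of \cite{CLS}, which allow general linkage maps and take $N\to\infty$ first, nor those of \cite{BEV}, which allow general pedigrees. The upper bound on $N$ in (A1) serves to take union bounds over individuals and generations.

\subsection{Outline of the paper}
Section \ref{sec:limit} studies the two limiting dynamics: equation \eqref{eq:limit} on the slow timescale and the infinitesimal model on the fast one. Section \ref{sec:conv} proves the three theorems.

\section*{On notation}
We write $P[\phi]$ for the integral of $\phi$ against $P$. A hat denotes biasing by fitness: $\hat P[\phi]=P[w\phi]/P[w]$. On $\RR^L$, $|\cdot|$ is the Euclidean norm, $e\cdot u$ the scalar product, and $eu$ the coordinatewise product. Matrices carry the operator norm. The constants $c,C>0$ do not depend on $L$ and may vary. For a signed measure $\delta$ of mass zero on $\RR$,
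\[
\|\delta\|:=\int(1+|y|)\,\big|\delta((-\infty,y])\big|\,\dd y=\sup\big\{\delta[\phi]:\ |\phi'(y)|\le1+|y|\big\}.
\]

\textbf{Stochastic domination.} An event holds \emph{with high probability} if its complement has probability $O(L^{-D})$ for every $D$. Following \cite{EKY}, we write $A\prec B$, or $A=\Op(B)$, if for each $\delta>0$ we have $|A|\le L^\delta B$ with high probability. The probability bounds are uniform in all indices (generation, individual, locus, choice of a test vector). Polynomially many such estimates therefore hold simultaneously, and can be added.

\textbf{Tame functions.} A smooth function $\phi$ of one or several variables, possibly random and depending on $L$, is \emph{tame} if there is a fixed $p$ such that each derivative $\partial^j\phi$, $j\geq 0$, satisfies $\sup_y|\partial^j\phi(y)|(1+|y|)^{-p}\prec1$. Tameness is preserved by products, derivatives and convolution with Gaussians of bounded variance. We do not require $\phi$ to be adapted to any filtration. This has the following consequence. Suppose that a random linear form satisfies $A[\phi]\prec1$ for all tame $\phi$, and that $F$ is tame in two variables. Then $y\mapsto A[F(y,\cdot)]$ is tame. Indeed, one applies the bound to $(1+|y|)^{-p}\partial^j_yF(y,\cdot)$ at a random $y$ which nearly attains the supremum.

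\section{Large genome limit}\label{sec:limit}
\subsection{The constrained McKean--Vlasov diffusion}
From now on we use the variable $m=2f-1$. Let $\vartheta(m):=\theta^{(+)}(1-m)-\theta^{(-)}(1+m)$. For a law $\xi$ of $(a,m)$ with $\sigma^2(\xi):=\xi[a^2(1-m^2)]>0$, evaluate $\Lambda$ and $\Gamma$ at $\sigma^2(\xi)$ and put
\begin{equation}\label{eq:FD}
\mathsf F_\xi(a,m):=2\kappa\Lambda a^2m(1-m^2)+\vartheta(m),\qquad
\mathsf D_\xi(a,m):=\mathsf F_\xi(a,m)-\frac{\xi[a\mathsf F_\xi]}{\sigma^2(\xi)}\,a(1-m^2).
\end{equation}
With $s=s_\infty$, equation \eqref{eq:limit} reads
\begin{equation}\label{eq:limitm}
\dd m_t=\mathsf D_{\xi_t}(a,m_t)\,\dd t+\sqrt{\bar\Gamma_t(1-m_t^2)}\,\dd B_t,\qquad \xi_t=\mathscr L(a,m_t).
\end{equation}
A solution is required to stay in $[-1,1]$ and to have $\bar\sigma_t>0$. Existence will come from the convergence proof in Section \ref{sec:ccl}.

\begin{prop}\label{prop:unique}
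On any interval $[0,t_0]$ there is at most one solution in law. It satisfies $\bar\sigma_t\ge\bar\sigma_0^2e^{-Ct}$, where $C$ depends only on $\kappa,\theta^{(\pm)},s_\infty$.
\end{prop}
\begin{proof}
Since $\sigma^2\le1$, the coefficients $\Lambda,\Gamma$ are bounded and Lipschitz in $\sigma^2$. Let $\psi(t):=\EE[a(1-m_t^2)]$, so that $\bar\sigma_t^2\le\psi(t)\le\bar\sigma_t$. It\^o's formula and the bound $|\EE[a^2m_t(1-m_t^2)]|\le\bar\sigma_t^2$ give
\[
\psi'=-2\EE[am\mathsf D]-\bar\Gamma\psi\ \ge\ -2\EE\big[a(m\mathsf F+|\mathsf F|)\big]-\bar\Gamma\psi .
\]
The function $m\mathsf F+|\mathsf F|$ is Lipschitz in $m$. It vanishes at $m=\pm1$, because $\mathsf F(a,1)\le0\le\mathsf F(a,-1)$. Hence it is at most $C(1-m^2)$, and $\psi'\ge-C\psi$. This proves the lower bound.

For uniqueness, use the deterministic clock $\int_0^t\bar\Gamma_r\,\dd r$. The equation then has drift $\mathsf D_\xi/\Gamma$ and diffusion coefficient $\sqrt{1-m^2}$, and the original clock can be recovered from the marginals. Take two solutions. Once its marginals are frozen, each solves an ordinary SDE with pathwise uniqueness \cite{YW}. We may thus realize them as $m,m'$ with the same $(a,m_0,B)$. On $\{\sigma^2(\xi)\ge c\}$, the drift is Lipschitz in $m$ and in finitely many polynomial moments of $\xi$. The Yamada--Watanabe argument gives $\EE|m_t-m_t'|\le C\int_0^t\EE|m_r-m_r'|\,\dd r$, so $m=m'$.
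\end{proof}

\subsection{The infinitesimal model near Gaussian distributions}
Given $\sigma^2$, let $\G$ denote convolution with $\Nor(0,\sigma^2/2)$. One generation of the infinitesimal model is the map
\[
\Psi(P)[\phi]:=\iint\G\phi\Big(\frac{y+y'}2\Big)\hat P(\dd y)\hat P(\dd y').
\]
It sends Gaussians to Gaussians, according to \eqref{eq:bulmer}. For a Gaussian $\gamma$, define
\begin{equation}\label{eq:K}
K\phi(y):=\frac{w(y)}{\gamma[w]}\int\G\phi\Big(\frac{y+y'}2\Big)\hat\gamma(\dd y'),\qquad\text{so that}\quad\gamma[K\phi]=\Psi(\gamma)[\phi].
\end{equation}
Global convergence of the iterates of $\Psi$, for fixed $s>0$, is proved in \cite{CLP}; see also \cite{CPS}. We need a local statement which is uniform as $s\to0$ and applies to empirical measures.

Let $\sigma_0^2,\sigma_1^2,\dots$ be any sequence, with maps $\Psi_j$. Let $\gamma_0$ be a Gaussian, let $\gamma_{j+1}=\Psi_j(\gamma_j)$, and let $K_j$ be the operator \eqref{eq:K} for $(\sigma_j^2,\gamma_j)$. In this subsection $s>0$ and the mean of $\gamma_0$ are bounded, while the $\sigma_j^2$ and the variance of $\gamma_0$ lie in a compact subset of $(0,1]$. Constants depend only on these bounds.

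\begin{lem}\label{lem:mehler}
For $i\ge1$ we have $K_0\cdots K_{i-1}\phi(y)=h_i(y)\,\EE[\phi(r_iy+G_i)]$. Here $0<r_i\le2^{-i}$, and $G_i$ is Gaussian with bounded mean and variance in $[c,C]$. The function $h_i$ is positive and $\gamma_0[h_i]=1$. Moreover $h_i$, each of its derivatives, and $yh_i'(y)$ are bounded uniformly in $i$.
\end{lem}
\begin{proof}
Up to a constant factor, $K_j\phi(y)$ equals $w(y)\EE[\phi(y/2+G)]$, where $G\sim\Nor(\mu,t)$ with $\mu$ bounded and $t\in[c,1]$. Completing the square, $K_j$ sends $e^{-\beta y^2/2+by}\chi(y)$ to a multiple of
\begin{equation}\label{eq:square}
e^{-\beta'y^2/2+b'y}\;\Nor\Big(\frac{y/2+\mu+bt}{1+\beta t},\frac t{1+\beta t}\Big)[\chi],\qquad
\beta'=s+\frac{\beta}{4(1+\beta t)},\quad b'=\frac{b-\beta\mu}{2(1+\beta t)} .
\end{equation}
Start from $\beta=b=0$ and iterate. We always get $s\le\beta'\le4s/3$ and $|b'|\le Cs$, and each step contracts $y$ by a factor of at least $2$. The multiplicative constant is bounded because $\gamma_0[h_i]=\gamma_i[1]=1$.
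\end{proof}

\begin{lem}\label{lem:stab}
There are an integer $i_0$ and constants $c,C$ with the following property. Let $i\le i_0$, and let $P_0,\dots,P_i$ be probability measures such that
\[
\|P_0-\gamma_0\|\le d,\qquad\|P_{j+1}-\Psi_j(P_j)\|\le\eta\quad(j<i),\qquad d+\eta\le c .
\]
Let $d'$ be the distance, in the norm $\|\cdot\|$, between $P_i$ and the translate of $\gamma_i$ with the same mean. Then $d'\le C(d+\eta)$. If $i=i_0$, then $d'\le d/2+C\eta$.
\end{lem}
\begin{proof}
\textbf{Step 1: linearization.} Let $\delta_j=P_j-\gamma_j$. Take $\phi$ with $|\phi'|\le1+|y|$ and $\gamma_{j+1}[\phi]=0$, and set $F(y,y')=w(y)w(y')\G\phi(\frac{y+y'}2)$. Then
\[
P_j[w]^2\,\Psi_j(P_j)[\phi]=2\gamma_j[w]^2\,\delta_j[K_j\phi]+\delta_j^{\otimes2}[F].
\]
We have $|w'(y)|\le C/(1+|y|)$ and $|(\G\phi)''(y)|\le C(1+|y|)$. Therefore $|(K_j\phi)'|\le C(1+|y|)$ and $|\partial_y\partial_{y'}F|\le C(1+|y|)(1+|y'|)$. As long as $\|\delta_j\|$ is small, it follows that
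\[
\delta_{j+1}[\phi]=2\delta_j[K_j\phi]+O(\|\delta_j\|^2+\eta).
\]
The function $K_j\phi$ is centered under $\gamma_j$, so we can iterate. For any fixed $i$ and small $d+\eta$ we obtain $\|\delta_i\|\le C_i(d+\eta)$ and, when $\gamma_i[\phi]=0$,
\[
\big|\delta_i[\phi]-2^i\delta_0[K_0\cdots K_{i-1}\phi]\big|\le C_i(d^2+\eta).
\]

\textbf{Step 2: the linear part is nearly a translation.} Let $\chi(x)=\EE[\phi(x+G_i)]$. Both $\chi'$ and $\chi''$ are bounded by $C(1+|x|)$, so $|\chi'(x)-\chi'(0)|\le C|x|$. With $y_i=\gamma_0[yh_i]$, write
\[
\chi(r_iy)=r_i\chi'(0)(y-y_i)+\psi(y).
\]
Then $|\psi'|\le Cr_i^2|y|$ and $\gamma_0[h_i\psi]=\gamma_i[\phi]=0$. Hence $|\psi|\le Cr_i^2(1+y^2)$ and $|(h_i\psi)'|\le Cr_i^2(1+|y|)$. Also $\gamma_i[\phi']=\gamma_0[h_i\chi'(r_i\,\cdot)]=\chi'(0)+O(r_i)$. Setting $x:=2^ir_i\delta_0[(y-y_i)h_i]$, which is $O(d)$ and does not depend on $\phi$, we find
\[
2^i\delta_0[K_0\cdots K_{i-1}\phi]=x\gamma_i[\phi']+O(2^{-i}d),
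\]
with a constant independent of $i$. Translating $\gamma_i$ by $x$ changes $\gamma_i[\phi]$ by $x\gamma_i[\phi']+O(x^2)$. So $P_i$ is within $C2^{-i}d+C_i(d^2+\eta)$ of this translate. The norm controls the difference of the means, so matching the means costs only a constant factor. Choose $i_0$ large and then $c$ small.
\end{proof}

\subsection{Reproductive value}
\begin{lem}\label{lem:rv}
Let $\gamma=\Nor(0,V)$ with $V$ from \eqref{eq:coef}, let $v$ be as in \eqref{eq:v}, and let $\vs(y):=yv(y)$. Then $\Psi(\gamma)=\gamma$, and
\begin{gather}
\gamma[K\phi]=\gamma[\phi],\qquad\gamma[(K\phi)']=\tfrac q2\gamma[\phi'],\qquad Kv=v,\qquad K\vs=\tfrac q2\vs,\label{eq:eigen}\\
\gamma[v]=1,\qquad\gamma[v^2]=\Gamma,\qquad\gamma[v'']=-\frac{4sq}{4-q^2},\label{eq:vmom}\\
\gamma[\vs']=1-\varrho,\qquad\gamma[\vs''']=3(1-\varrho)\gamma[v''],\qquad\gamma[\vs^2]=\Gamma V\frac{1-\varrho}{1+\varrho}.\label{eq:vsmom}
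\end{gather}
The functions $(w-1)/s$, $(v-1)/s$ and $s^{-1}\partial v/\partial\sigma^2$ are tame.
\end{lem}
\begin{proof}
Equation \eqref{eq:q} says that $q=1/(1+sV)$. So $\hat\gamma=\Nor(0,qV)$, and $V=qV/2+\sigma^2/2$ is a fixed point of \eqref{eq:bulmer}. Under $\hat\gamma$, the trait $Y_1$ of a parent and the trait $Y_2$ of its child are jointly Gaussian with covariance $qV/2$. Gaussian integration by parts gives
\[
V\gamma[(K\phi)']=\gamma[yK\phi]=\EE[Y_1\phi(Y_2)]=\tfrac{qV}2\gamma[\phi'].
\]
In \eqref{eq:square} we now have $\mu=b=0$ and $t=V(1-q/4)$. For $\beta=4s/(4-q)$ this gives $1+\beta t=1/q$ and $\beta'=\beta$. The multiplicative constant is $1$, since $\gamma[Kv]=\gamma[v]$. This proves \eqref{eq:eigen}.

Next, $1+\beta V=1/(1-\varrho)$ and $\gamma[v(x+\cdot)]=e^{-\beta(1-\varrho)x^2/2}$. Differentiating in $x$ and using $\vs=-v'/\beta$ gives the integrals of the derivatives. Those of $v^2$ and $\vs^2$ are Gaussian integrals. Tameness holds because $\beta$ and $\partial\beta/\partial\sigma^2$ are $O(s)$.
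\end{proof}

\section{Convergence to the McKean--Vlasov SDE under strong selection}\label{sec:conv}
\subsection{Heuristics and outline of the proof}
Throughout this section,
\[
\eps:=L^{-1/2},\qquad\alpha:=\eps\,(a_\ell)_{\ell\le L},\qquad n:=\lceil(\ln L)^{3/2}\rceil .
\]
Thus $Y=\alpha\cdot g-\sqrt Lz^*$, $|\alpha|\le1$ and $1/N=s\eps^2/(2\kappa)$. The window $n$ is chosen so that $e^{C\sqrt n}\prec1$, while $e^{-cn}$ is smaller than any power of $L$.

When $s$ is of order one, selection is not a small perturbation of recombination. It could a priori move an allele frequency by $s\eps$ per generation, and we need this displacement up to $o(s\eps^2)$. There are four steps.

\textbf{Step 1.} As long as the trait is roughly Gaussian and most families have the same segregation variance, the pedigree mixes in $n$ generations and no ancestor contributes much more than its share. The centered genotypes are then sums of $O(n)$ rounds of Mendelian noise, which bounds $\|\mathsf C_k\|$.

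\textbf{Step 2.} This bound shows that each generation follows the infinitesimal model up to $\Op(\eps)$. By Lemma \ref{lem:stab} these errors do not accumulate. The hypotheses of Step 1 thus reproduce themselves with a better precision.

\textbf{Step 3.} We compute the drift of allele frequencies weighted by reproductive value. The weight acts as a corrector for the fast variables, as is usual for chains with two timescales \cite{EN}. We test the drift only against vectors known $4n$ generations in advance, and we need precision only when the test vector is uncorrelated with the trait.

\textbf{Step 4.} These scalar estimates suffice, because the accumulated error can itself serve as a test vector. The one missing direction is fixed by the fact that the trait mean stays at the optimum.

\subsection{One generation}
Let $\F_k$ be generated by the genotypes and the pedigree up to generation $k$; it is trivial for $k<0$. Given $\F_k$, the individuals of generation $k+1$ are independent with a common law $\Phi_k$. Let $m_k:=\X_k[g]\in\RR^L$, and $m_k:=m_\circ:=2p_\circ-1$ for $k<0$. When working at generation $k$ we write
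\[
\tg:=g-m_k,\qquad\langle e,u\rangle_k:=\sum_\ell e_\ell u_\ell\big(1-(m^\ell_k)^2\big).
\]
In particular $\sigma_k^2=\langle\alpha,\alpha\rangle_k$. For every vector $e$ and function $F$,
\begin{equation}\label{eq:CS}
\X_k[(e\cdot\tg)^2]\le\|\mathsf C_k\|\,|e|^2,\qquad\big|\X_k[\tg F]\big|^2\le\|\mathsf C_k\|\,\X_k[|F|^2].
\end{equation}

Consider two parents $g,g'$. A prime refers to the second parent and a bar to the average of the two. Before mutation, their child is $\bar g+\varsigma(g-g')/2$, where $\varsigma$ is a vector of independent uniform signs. Write $\Es$ for the expectation over $\varsigma$, and $S_e:=e\cdot(\varsigma(g-g')/2)$. The segregation covariances are
\begin{equation}\label{eq:H}
H_{e,u}:=\Es[S_eS_u]=\tfrac12\langle e,u\rangle_k-\tfrac12(eum_k)\cdot(\tg+\tg')-\tfrac12(eu)\cdot(\tg\tg').
\end{equation}
We set $H=H(g,g'):=H_{\alpha,\alpha}$. Mutation keeps the loci of the child independent given its parents. It changes the mean of its trait by $O(s\eps)$ and the variance by $O(1/N)$. So if $\sigma_k^2\ge c$, the Berry--Esseen theorem gives
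\begin{equation}\label{eq:BE}
d_K\Big(\mathscr L\big(Y(\text{child})\mid g,g'\big),\ \Nor(\bar Y,\sigma_k^2/2)\Big)\le C\big(\eps+|H-\sigma_k^2/2|\big).
\end{equation}
(The bound is trivial when $H<\sigma_k^2/4$.) Sampling errors are covered by the next lemma, proved in the Appendix. It applies to generation $0$ as well, with $\Phi_{-1}$ the product law of (A2).

\begin{lem}\label{lem:sample}
For each $k$, let $F_k$ be an $\F_k$-measurable function of the genotype such that $\Phi_k[|F_k|^r]\prec1$ for every $r$. Then
\[
\sup_y\big|(\X_{k+1}-\Phi_k)[F_k\mathbf 1_{Y>y}]\big|\prec N^{-1/2},\qquad\sum_{j\le i<k}(\X_{i+1}-\Phi_i)[F_i]\prec\sqrt{(k-j)/N}.
\]
If also $\Phi_k[|Y|^r]\prec1$ for every $r$, then $(\X_{k+1}-\Phi_k)[F_k\phi(Y)]\prec N^{-1/2}$ for every tame $\phi$.
\end{lem}

\subsection{Mixing of the pedigree}
Fix $T$. By Proposition \ref{prop:unique}, choose $c_0>0$ such that any solution of \eqref{eq:limitm} on an interval $[0,t_0]\subseteq[0,T]$ has $\bar\sigma_t^2\ge2c_0$. Call generation $k$ \emph{good} if
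\begin{enumerate}
\item[(G1)] $\sigma_k^2\ge c_0$;
\item[(G2)] $\|P_k-\Nor(\mu_k,V_k)\|\le L^{-1/4}$ and, if $k\ge1$, $|\sigma_k^2-\sigma_{k-1}^2|\le L^{-1/4}$;
\item[(G3)] every individual $g$ of generation $k$ satisfies $\X_k\big[|H(g,\cdot)-\sigma_k^2/2|\big]\le L^{-1/4}$.
\end{enumerate}
Let $\tau$ be the minimum of $\lceil TN\rceil$ and the first generation which is not good. \emph{From now on, estimates about generation $k$ are understood on the event $\{k\le\tau\}$, and estimates about the step from $k$ to $k+1$ on the event $\{k<\tau\}$.}

For $k<\tau$ we have $V_k\in[c_0/2,1]$ and $P_k[w]\ge c$. The variance recursion in \eqref{eq:bulmer} contracts by a factor $1/2$, and its fixed point $V(\sigma^2)$ is $1$-Lipschitz in $\sigma^2$. Hence
\begin{equation}\label{eq:relax}
|\mu_k|\le Ce^{-csk},\qquad|V_k-V(\sigma_k^2)|\le2^{-k}+2\max_{j<k}|\sigma^2_{j+1}-\sigma_j^2| .
\end{equation}

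Let $\mathsf A_k$ be the $N\times N$ stochastic matrix in which each individual of generation $k$ gives weight $1/2$ to each of its parents. Let $\mathsf A_{k,j}:=\mathsf A_k\cdots\mathsf A_{j+1}$, with $\mathsf A_{k,k}$ the identity.

\begin{prop}\label{prop:ped}
(a) For $0\le j\le k\le j+2n$, the column sums of $\mathsf A_{k,j}$ are $\Op(1)$.

(b) For $k\ge2n$, two entries in the same column of $\mathsf A_{k,k-n}$ differ by $\Op(L^{-D})$, for every $D$.
\end{prop}
\begin{proof}
Fix an individual of generation $j$. For $i\ge j$, view its column in $\mathsf A_{i,j}$ as a function $x$ on generation $i$. It takes values in $[0,1]$, and its value at a child is the average $\bar x$ over the parents. Evaluate $\gamma,\G,v$ at $\sigma_j^2$, and define
\[
J:=\frac{w(Y)w(Y')}{\gamma[w]^2}\,\G v(\bar Y),\qquad J_i:=\frac{w(Y)w(Y')}{P_i[w]^2}\,\EE\big[v(Y(\text{child}))\mid g,g'\big].
\]
Both are symmetric functions of the pair $(g,g')$. We claim that for $j\le i<\tau\wedge(j+2n)$ and every $g$ in generation $i$,
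\begin{equation}\label{eq:J}
\X_i\big[|J_i-J|(g,\cdot)\big]\le\eta_i,\qquad\X_i[J(g,\cdot)]\le v(Y(g))+\eta_i,\qquad\eta_i:=\frac C{\sqrt{i+1}}+L^{-1/5}.
\end{equation}
Indeed, $w$ and $J$ are bounded, and $C\sqrt s$-Lipschitz in each trait variable. By (G2) and \eqref{eq:relax}, replacing $P_i$ by $\gamma$ in their integrals costs at most $C(\sqrt se^{-csi}+2^{-i}+nL^{-1/4})$. The integral of $J$ in $Y'$ against $\gamma$ is $Kv=v$, which gives the second bound. The first follows from \eqref{eq:BE} and (G3), because $v$ has bounded variation. Since $\beta\le2s$, we also have
\begin{equation}\label{eq:lower}
w^2\le v\le C,\qquad J\ge c\,w(Y)^2w(Y')^2 .
\end{equation}

\textbf{Proof of (a).} Let $A_i=\X_i[x]$ and $B_i=\X_i[xv(Y)]$. By Cauchy--Schwarz, \eqref{eq:lower} and \eqref{eq:J},
\[
\EE[A_{i+1}\mid\F_i]=\hat\X_i[x]\le C_1\sqrt{A_iB_i},\qquad\EE[B_{i+1}\mid\F_i]=\X_i^{\otimes2}[J_i\bar x]\le B_i+2\eta_iA_i .
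\]
By Bernstein's inequality, an average of $N$ i.i.d.\ variables in $[0,C]$ with mean $\mu$ is at most $(1+1/n)\mu+Cn^2/N$ with probability at least $1-e^{-n}$. So with high probability $M_i:=\max(B_i,A_i/C_1^2)$ satisfies
\[
M_{i+1}\le(1+1/n)(1+C\eta_i)M_i+Cn^2/N .
\]
We have $M_j\le C/N$, and the sum of the $\eta_i$ over $2n$ generations is $O(\sqrt n)$. Hence the column sum $NA_k$ is at most $Cn^3e^{C\sqrt n}\prec1$.

\textbf{Proof of (b).} Now $j=k-n\ge n$, so $\eta_i\to0$ uniformly. Define
\[
\mathcal U_i:=\mathbf{Var}_{\X_i}[x],\qquad\mathcal Q_i:=\min_{x_*\in\RR}\X_i[v(Y)(x-x_*)^2],\qquad\mathcal W_i:=\X_i^{\otimes2}[w(Y)^2w(Y')^2(x-x')^2].
\]
Then $\mathcal Q_i\le C\mathcal U_i$. Since $P_i[v]\ge c$, the minimizer $x_*$ satisfies $\X_i[(x-x_*)^2]\le C\mathcal U_i$. Use the identity
\[
(\bar x-x_*)^2=\tfrac12(x-x_*)^2+\tfrac12(x'-x_*)^2-\tfrac14(x-x')^2
\]
together with \eqref{eq:J} and \eqref{eq:lower}. This gives
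\[
\EE[\mathcal Q_{i+1}\mid\F_i]\le\X_i^{\otimes2}[J_i(\bar x-x_*)^2]\le\mathcal Q_i-c_2\mathcal W_i+C\eta_i\mathcal U_i .
\]
On the other hand, by Cauchy--Schwarz,
\[
\EE[\mathcal U_{i+1}\mid\F_i]\le\tfrac14\XX_i[(x-x')^2]\le C\sqrt{\mathcal U_i\mathcal W_i}\le\tfrac12\mathcal U_i+C_2\mathcal W_i .
\]
For large $L$, the conditional expectation of $\mathcal Q+(c_2/C_2)\mathcal U$ therefore contracts by a fixed factor at each step before $\tau$. So $\EE[\mathcal U_k\mathbf 1_{k\le\tau}]\le Ce^{-cn}$. We conclude by Markov's inequality, since $|x-x'|\le2\sqrt{N\mathcal U_k}$.
\end{proof}

\subsection{Controlling linkage disequilibrium}
Maxima over $g$ run over the individuals of the generation under consideration.

\begin{prop}\label{prop:LD}
We have $\|\mathsf C_k\|\prec1$. If $e$ is $\F_{k-2n}$-measurable, then $\max_g|e\cdot(g-m_k)|\prec|e|$.
\end{prop}
\begin{proof}
Let $\mathsf G_k$ be the $N\times L$ matrix of genotypes. Write $\mathsf G_j=\mathsf A_j\mathsf G_{j-1}+\Xi_j$ for $j\ge1$, and $\Xi_0=\mathsf G_0-\EE\mathsf G_0$. Given $\F_{j-1}$ and $\mathsf A_j$, the entries of $\Xi_j$ are independent and bounded, with means $O(1/N)$. A matrix of this size with independent, centered and bounded entries has norm at most $C(\sqrt N+\sqrt L)$ with probability at least $1-2e^{-N}$ \cite[Theorem 4.4.5]{Ver}. As $L\le CN$, we get $\|\Xi_j\|\prec\sqrt N$. Hoeffding's inequality gives $|\Xi_je|_\infty\prec|e|$ if $e$ is $\F_{j-1}$-measurable.

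Let $\Pi$ be the projection which subtracts from a vector of $\RR^N$ its average. If $k<2n$, then $\Pi\mathsf G_k=\sum_{j=0}^k\Pi\mathsf A_{k,j}\Xi_j$. If $k\ge2n$, then
\[
\Pi\mathsf G_k=\sum_{j=k-n+1}^k\Pi\mathsf A_{k,j}\Xi_j+\Pi\mathsf A_{k,k-n}\mathsf G_{k-n},
\]
and the last term is $\Op(L^{-D})$ by Proposition \ref{prop:ped}(b). The squared norm of a stochastic matrix is at most its largest column sum, so $\|\mathsf A_{k,j}\|\prec1$ by Proposition \ref{prop:ped}(a). Thus $\|\mathsf C_k\|=\|\Pi\mathsf G_k\|^2/N\prec1$. Stochastic matrices contract the supremum norm, which gives $|\Pi\mathsf G_ke|_\infty\prec|e|$.
\end{proof}

\begin{cor}\label{cor:LD}
We have $\max_g|Y|\prec1$ in generation $k$. For $0\le j\le k$,
\begin{equation}\label{eq:move}
|m_k-m_j|\prec s(k-j)+\sqrt{s(k-j)},\qquad|\sigma_k^2-\sigma_j^2|\le2\eps|m_k-m_j| .
\end{equation}
If $|e|\le1$ and $|u|_\infty\le\eps$, then
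\begin{equation}\label{eq:Hconc}
\X_k^{\otimes2}\big[(H_{e,u}-\tfrac12\langle e,u\rangle_k)^2\big]\prec\eps^2,\qquad\max_g\X_k\big[(H(g,\cdot)-\sigma_k^2/2)^2\big]\prec\eps^2 .
\end{equation}
\end{cor}
\begin{proof}
For $k=0$ the bound on $Y$ is Hoeffding's inequality. For $k\ge1$, generation $k-1$ is good, so its mean trait is bounded. Proposition \ref{prop:LD} with $e=\alpha$ bounds $Y$ in that generation, and $|\Xi_k\alpha|_\infty\prec1$ carries the bound to generation $k$.

Mutation moves the mean genotype by $O(\sqrt L/N)$ in norm. By \eqref{eq:CS},
\begin{equation}\label{eq:crude}
|\Phi_i[g]-m_i|\le C\big|\X_i[\tg\,(w(Y)-1)]\big|+Cs\eps\prec s .
\end{equation}
Adding the sampling errors, coordinate by coordinate with Lemma \ref{lem:sample}, gives the first bound in \eqref{eq:move}. The second is Cauchy--Schwarz.

In \eqref{eq:H}, the vectors $eum_k$ and $eu\tg$ have norm at most $2\eps$. So \eqref{eq:CS} gives the first bound in \eqref{eq:Hconc}. For the second, it remains to see that $\max_g|(\alpha^2m_k)\cdot\tg|\prec\eps$. This holds for $\alpha^2m_{k-2n}$ by Proposition \ref{prop:LD}. The difference of the two vectors has $\ell^1$ norm at most $\eps|m_k-m_{k-2n}|\prec\eps$, where for $k<2n$ we also use $|m_0-m_\circ|\prec1$.
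\end{proof}

Given the parents, a linear function of the child has sub-Gaussian fluctuations. Hence $Y$, and $e\cdot\tg$ for an $\F_{k-2n}$-measurable unit vector $e$, have moments $\Op(1)$ under $\Phi_k$. Lemma \ref{lem:sample} therefore applies to their products.

\subsection{Normality of the trait}
\begin{prop}\label{prop:normal}
We have $\|P_k-\Nor(\mu_k,V_k)\|+d_K(P_k,\Nor(\mu_k,V_k))\prec\eps$.
\end{prop}
\begin{proof}
Let $\Psi_k$ be the infinitesimal map at $\sigma_k^2$. By \eqref{eq:BE}, \eqref{eq:Hconc} and Lemma \ref{lem:sample},
\begin{equation}\label{eq:onestep}
d_K(P_{k+1},\Psi_k(P_k))\prec\eps,\qquad d_K(P_0,\Nor(\mu_0,V_0))\prec\eps ,
\end{equation}
where the second bound uses the Berry--Esseen theorem for the initial law. Since $\max|Y|\prec1$, all these measures have negligible tails outside $[-L^\delta,L^\delta]$, for any $\delta>0$. So \eqref{eq:onestep} also holds in the norm $\|\cdot\|$. For the same reason, a bound $\Op(\eps)$ on the distance from $P_k$ to a Gaussian extends to the integral of any tame function.

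\textbf{The shape.} Let $y_k:=P_k[y]$ and $d_k:=\|P_k-\Nor(y_k,V_k)\|$. Let $\tau'$ be the first time at which $|y_k|>|\mu_0|+1$. With high probability, the errors in \eqref{eq:onestep} are all at most $L^\delta\eps$. Applying Lemma \ref{lem:stab} to successive blocks of $i_0$ generations, we get $d_k\prec\eps$ for $k\le\tau\wedge\tau'$.

\textbf{The mean.} We have $\hat P_k[y]-y_k=P_k[(y-y_k)(w-1)]/P_k[w]$. As $(w-1)/s$ is tame, we may replace $P_k$ by $\Nor(y_k,V_k)$ here at a cost $\Op(s\eps)$. Including mutation,
\[
y_{k+1}=\frac{y_k}{1+sV_k}+\Op(s\eps)+z_k,\qquad z_k:=(\X_{k+1}-\Phi_k)[Y].
\]
Fix $k$ and let $W_j:=\prod_{j<i<k}(1+sV_i)^{-1}\le Ce^{-cs(k-j)}$. Then $y_k-\mu_k=\Op(\eps)+\sum_{j<k}W_jz_j$. The weights are not adapted, so we sum by parts. Since $0\le W_j-W_{j-1}\le CsW_j$, Lemma \ref{lem:sample} gives
\[
\sum_{j<k}W_jz_j\prec e^{-csk}\sqrt{k/N}+\sum_{i\ge1}se^{-csi}\sqrt{i/N}\le\frac C{\sqrt{sN}}\le C\eps .
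\]
So $y_k-\mu_k\prec\eps$ for $k\le\tau\wedge\tau'$. In particular $\tau'>\tau$ with high probability, and the bound in the norm $\|\cdot\|$ follows.

Finally, $w$ and $\G\mathbf 1_{(-\infty,y]}$ are bounded and Lipschitz. Therefore
\[
d_K\big(\Psi_k(P_k),\Nor(\mu_{k+1},V_{k+1})\big)\le C\|P_k-\Nor(\mu_k,V_k)\|,
\]
and \eqref{eq:onestep} gives the bound on $d_K$.
\end{proof}

Corollary \ref{cor:LD} and Proposition \ref{prop:normal} show that (G2) and (G3) still hold at time $\tau$. Thus, with high probability,
\begin{equation}\label{eq:exit}
\sigma_\tau^2\ge c_0/2,\qquad\text{and}\qquad\tau<\lceil TN\rceil\ \Longrightarrow\ \sigma_\tau^2<c_0 .
\end{equation}

From now on $q,\gamma,\G,K,v$ are those of Lemma \ref{lem:rv} at $(s,\sigma_k^2)$. By \eqref{eq:relax} and \eqref{eq:move}, for $k\ge n/s$ and tame $\phi$,
\begin{equation}\label{eq:gauss}
P_k[\phi]=\gamma[\phi]+\Op(\eps).
\end{equation}
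Let $\tilde K$ be defined as in \eqref{eq:K} with $P_k$ in place of $\gamma$, so that $\XX_k[\bar F\,\G\phi(\bar Y)]=\X_k[F\,\tilde K\phi(Y)]$ for any function $F$. By \eqref{eq:gauss}, for $k\ge n/s$ and tame $\phi$,
\begin{equation}\label{eq:Ktilde}
\eps^{-1}(\tilde K\phi-K\phi)\quad\text{and}\quad(s\eps)^{-1}(\tilde Kv-v)\quad\text{are tame.}
\end{equation}
For the second claim, write $v=1+(v-1)$ and use $\tilde K1=w/P_k[w]$ with $P_k[w]=\gamma[w]+\Op(s\eps)$.

\subsection{Associations between the genes and the trait}
In this subsection and the next, $e$ and $u$ are vectors with $|e|\le1$ and $|u|_\infty\le\eps$. We write
\[
E:=e\cdot\tg,\qquad U:=u\cdot\tg,\qquad\iota:=\eps+|\langle e,\alpha\rangle_k| .
\]
Let $\Phi_k^0$ be the law of a child before mutation, and let $Y^c=\bar Y+S_\alpha$ be its trait.

\begin{lem}\label{lem:seg}
For tame $\phi$, uniformly over pairs of parents in generation $k$,
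\begin{align}
\Es[\phi(Y^c)]&=\G\phi(\bar Y)+\tfrac12(H-\sigma_k^2/2)\,\G\phi''(\bar Y)+\Op\big(\eps^2+(H-\sigma_k^2/2)^2\big),\label{eq:seg0}\\
\Es[S_e\phi(Y^c)]&=H_{e,\alpha}\,\Es[\phi'(Y^c)]+\Op(\eps^2),\label{eq:seg1}\\
\Es[S_eS_u\phi(Y^c)]&=H_{e,u}\,\Es[\phi(Y^c)]+H_{e,\alpha}\,\Es[S_u\phi'(Y^c)]+\Op(\eps^2).\label{eq:seg2}
\end{align}
The errors in \eqref{eq:seg0} and \eqref{eq:seg1} vanish for affine $\phi$. If $e,u$ are $\F_{k-2n}$-measurable and $F(g)$ is a tame function of $(E,U,Y)$, then
\begin{equation}\label{eq:mut}
(\Phi_k-\Phi_k^0)[F]=\frac1N\,\vartheta(m_k)\cdot\Phi_k^0[\nabla_gF]+\Op(1/N)=\Op(s\eps).
\end{equation}
\end{lem}
\begin{proof}
Polynomial growth is harmless, because $\bar Y\prec1$ and $S_\alpha,S_u$ have bounded moments. For \eqref{eq:seg0}, replace the signs one at a time by standard Gaussians. The first three moments agree, so the cost is $\Op(\sum_\ell\alpha_\ell^4)=\Op(\eps^2)$. Then expand $\Nor(\bar Y,H)[\phi]$ in the variable $H$ around $\sigma_k^2/2$.

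For a smooth function $\varphi$ of $\varsigma$, the trapezoidal rule gives
\[
\big|\Es[\varsigma_\ell\varphi]-\Es[\partial_\ell\varphi]\big|\le\Es\Big[\sup_{\varsigma_\ell\in[-1,1]}|\partial_\ell^3\varphi|\Big].
\]
Apply this to $\phi(Y^c)$ and to $S_u\phi(Y^c)$. Each derivative brings a factor of at most $\eps$, and $\sum_\ell|e_\ell|\eps^3\le\eps^2$. This proves \eqref{eq:seg1} and \eqref{eq:seg2}.

Mutation adds to $g$ a vector $\delta g$ with independent coordinates and mean $\vartheta(g)/N$. Each coordinate is nonzero with probability $O(1/N)$. By Rosenthal's inequality and $L\le CN$, we have $\EE|x\cdot\delta g|^r\le C_r/N$ for $r\ge2$ and $|x|\le1$. Taylor's formula then gives \eqref{eq:mut} with $\vartheta(g)$, inside the expectation, in place of $\vartheta(m_k)$. The difference $\vartheta(g)-\vartheta(m_k)$ is a multiple of $\tg$, and $\Phi_k^0[\tg\cdot\nabla_gF]\prec1$. The last bound in \eqref{eq:mut} comes from $|\vartheta(m_k)|\le C\sqrt L$.
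\end{proof}

\begin{prop}\label{prop:assoc}
Let $\phi$ be tame. If $k\ge n/s+n$ and $e$ is $\F_{k-3n}$-measurable, then
\begin{equation}\label{eq:first}
\X_k[E\phi(Y)]=\frac{\langle e,\alpha\rangle_k}{2-q}\,\gamma[\phi']+\Op(\eps),\qquad e\cdot(m_{k+1}-m_k)\prec\eps .
\end{equation}
If $k\ge n/s+2n$ and $e,u$ are $\F_{k-4n}$-measurable, then
\begin{equation}\label{eq:second}
\X_k[EU\phi(Y)]=\langle e,u\rangle_k\,\gamma[\phi]+\Op(\iota).
\end{equation}
\end{prop}
\begin{proof}
Let $k-n\le j\le k$. By \eqref{eq:move}, $|m_j-m_k|\prec1$. So $\sigma_j^2$, $\langle e,\alpha\rangle_j$ and $\langle e,u\rangle_j$ are within $\Op(\eps)$ of their values at time $k$. At this precision we may use $\gamma,\G,K$ of generation $k$ in the whole window. By Lemma \ref{lem:mehler}, the functions $K^i\phi$ are tame uniformly in $i$.

\textbf{One factor.} Let $A_j[\phi]:=\X_j[E\phi(Y)]$, with $E$ centered at $m_j$. Before mutation, a child has $E=\bar E+S_e$. By Lemma \ref{lem:seg}, \eqref{eq:Hconc} and \eqref{eq:Ktilde},
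\begin{align}
\Phi_j[E\phi(Y)]&=\XX_j\big[\bar E\,\G\phi(\bar Y)+\tfrac12\langle e,\alpha\rangle_k\,\G\phi'(\bar Y)\big]+\Op(\eps)\notag\\
&=A_j[K\phi]+\tfrac12\langle e,\alpha\rangle_k\gamma[\phi']+\Op(\eps).\label{eq:rec1}
\end{align}
The same holds for $\Phi_j^0$. Constants contribute nothing to \eqref{eq:first}, so assume $\gamma[\phi]=0$. Then $P_{j+1}[\phi]\prec\eps$, and recentering $E$ at $m_{j+1}$ costs $\Op(\eps)$. By Lemma \ref{lem:sample}, $A_{j+1}[\phi]$ is also equal to \eqref{eq:rec1}. We iterate $n$ times, using \eqref{eq:eigen}:
\[
A_k[\phi]=A_{k-n}[K^n\phi]+\tfrac12\langle e,\alpha\rangle_k\gamma[\phi']\sum_{i<n}(q/2)^i+\Op(\eps).
\]
In Lemma \ref{lem:mehler}, the function $y\mapsto\EE[\phi(r_ny+G_n)]$ has mean zero under the probability $h_n\gamma$, and its derivative carries the factor $r_n\le2^{-n}$. So $A_{k-n}[K^n\phi]\prec2^{-n}$. This proves the first part of \eqref{eq:first}. For the second, take $\phi=w$, note that $\gamma[w']=0$, and add the mutation and sampling terms.

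\textbf{Two factors.} Let $B_j[\phi]:=\X_j[EU\phi(Y)]$. By the second part of \eqref{eq:first}, recentering $E$ and $U$ costs $\Op(\eps)$. So
\[
B_{j+1}[\phi]=\XX_j\Big[\Es\big[(\bar E+S_e)(\bar U+S_u)\phi(Y^c)\big]\Big]+\Op(\eps).
\]
By Lemma \ref{lem:seg} and \eqref{eq:Hconc}, the terms containing $H_{e,\alpha}$ are $\Op(\iota)$. What remains is
\[
\XX_j\Big[\tfrac12(EU+EU')\,\G\phi(\bar Y)+\tfrac12\langle u,\alpha\rangle_j\,E\,\G\phi'(\bar Y)+\tfrac12\langle e,u\rangle_k\,\G\phi(\bar Y)\Big]+\Op(\iota).
\]
Integrate over the second parent. The terms in $EU'$ and in $E\,\G\phi'$ take the form $A_j[\psi]$ with $\psi$ tame, so they are $\Op(\iota)$ by \eqref{eq:first}. Therefore
\[
B_{j+1}[\phi]=\tfrac12B_j[K\phi]+\tfrac12\langle e,u\rangle_k\gamma[\phi]+\Op(\iota),
\]
and $n$ iterations give \eqref{eq:second}.
\end{proof}

Set $k_1:=\lceil n/s\rceil+10n$. We record two consequences for $k\ge k_1$. First, apply \eqref{eq:first} to a coordinate vector, in each variable in turn. For $F$ tame in two variables, this gives
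\begin{equation}\label{eq:two}
\X_k^{\otimes2}\big[\tg^\ell\,\tg'^{\,\ell}F(Y,Y')\big]\prec\eps^2 .
\end{equation}
Second, $|m_k-m_{k-4n}|_\infty\prec\eps$. Hence, if $e$ is $\F_{k-4n}$-measurable, the vectors
\begin{equation}\label{eq:u}
u:=\alpha^2m_k/\eps,\qquad e^*:=e\alpha m_k/\eps
\end{equation}
are within $\Op(\eps)$, in Euclidean norm, of their $\F_{k-4n}$-measurable versions built from $m_{k-4n}$. By \eqref{eq:CS}, we may then use \eqref{eq:first} for $e^*$ and $u$, and \eqref{eq:second} for the pair $(e,u)$.

\subsection{Evolution of the marginals}
Let $\mathsf F_k,\mathsf D_k\in\RR^L$ be the functions \eqref{eq:FD} evaluated at the points $(a_\ell,m_k^\ell)$, with $\xi$ the empirical measure of these points and with the current value of $s$. Their coordinates are bounded for $k<\tau$. Define the corrected mean genotype, the sampling noise and the remainder by
\begin{gather*}
\pi_k:=m_k+\X_k[(g-m_k)v_k(Y)],\qquad\zeta_{k+1}:=(\X_{k+1}-\Phi_k)[(g-m_k)v_k(Y)],\\
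R_k:=\pi_{k+1}-\pi_k-\zeta_{k+1}-\mathsf F_k/N .
\end{gather*}

\begin{prop}\label{prop:drift}
If $k\ge k_1$ and $e$ is $\F_{k-4n}$-measurable with $|e|\le1$, then $e\cdot R_k\prec s\eps\iota$.
\end{prop}
\begin{proof}
By the definitions,
\begin{align*}
\pi_{k+1}-\pi_k-\zeta_{k+1}={}&(\Phi_k-\X_k)[\tg\,v_k(Y)]+(m_{k+1}-m_k)\big(1-P_{k+1}[v_k]\big)\\
&+\X_{k+1}\big[(g-m_{k+1})(v_{k+1}-v_k)(Y)\big].
\end{align*}
By Lemma \ref{lem:rv}, \eqref{eq:move} and \eqref{eq:gauss}, $1-P_{k+1}[v_k]\prec s\eps$ and $(v_{k+1}-v_k)/(s\eps)$ is tame. So by \eqref{eq:first}, the last two terms contribute $\Op(s\eps\iota)$ when tested against $e$.

We have $\Phi_k^0[v(Y)]=1+\Op(\eps)$, and $\Phi_k^0[Ev'(Y)]\prec\iota$ by \eqref{eq:rec1}. Hence \eqref{eq:mut} gives
\[
(\Phi_k-\Phi_k^0)[Ev(Y)]=e\cdot\vartheta(m_k)/N+\Op(s\eps\iota).
\]
Take $u$ and $e^*$ as in \eqref{eq:u}. The selection part of $e\cdot\mathsf F_k/N$ equals $s\eps\Lambda\langle e,u\rangle_k$. It thus remains to prove
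\begin{equation}\label{eq:goal}
(\Phi_k^0-\X_k)[Ev(Y)]=s\eps\Lambda\langle e,u\rangle_k+\Op(s\eps\iota).
\end{equation}
Apply \eqref{eq:seg0} and \eqref{eq:seg1}. The errors carry a factor $s$, because $(v-1)/s$ is tame. By \eqref{eq:Hconc}, $H_{e,\alpha}$ is $\Op(\iota)$ in mean square. We obtain $\Phi_k^0[Ev(Y)]=I_1+I_2+I_3+\Op(s\eps\iota)$, where
\[
I_1=\XX_k[\bar E\,\G v(\bar Y)],\quad I_2=\tfrac12\XX_k\big[\bar E\,(H-\sigma_k^2/2)\,\G v''(\bar Y)\big],\quad I_3=\XX_k[H_{e,\alpha}\,\G v'(\bar Y)].
\]

\textbf{The term $I_1$.} By \eqref{eq:Ktilde} and \eqref{eq:first}, $I_1=\X_k[E\,\tilde Kv(Y)]=\X_k[Ev(Y)]+\Op(s\eps\iota)$. This cancellation is the reason for the weight $v$.

\textbf{The term $I_2$.} By \eqref{eq:H}, $H-\sigma_k^2/2=-\eps\bar U-\frac12\alpha^2\cdot(\tg\tg')$. The first part contributes
\[
-\frac\eps4\,\XX_k\big[(EU+EU')\,\G v''(\bar Y)\big]=-\frac\eps4\langle e,u\rangle_k\,\gamma[v'']+\Op(s\eps\iota),
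\]
by \eqref{eq:second} for $EU$ and \eqref{eq:first} for $EU'$. For the second part we separate the variables. The function $\G v$ is a Gaussian, so $\G v''(x)=\int e^{\mathrm itx}\nu(\dd t)$ for a measure $\nu$ of total variation $O(s)$. For each $t$, \eqref{eq:CS} gives
\[
\Big|\sum_\ell\alpha_\ell^2\;\X_k\big[\tg^\ell Ew(Y)e^{\mathrm itY/2}\big]\;\X_k\big[\tg^\ell w(Y)e^{\mathrm itY/2}\big]\Big|\le\eps^2\|\mathsf C_k\|^{3/2}.
\]
So the second part contributes $\Op(s\eps^2)$.

\textbf{The term $I_3$.} Let $E^*=e^*\cdot\tg$. By \eqref{eq:H},
\[
H_{e,\alpha}=\tfrac12\langle e,\alpha\rangle_k-\eps\overline{E^*}-\tfrac12(e\alpha)\cdot(\tg\tg').
\]
Since $\gamma[v']=0$, we have $\XX_k[\G v'(\bar Y)]\prec s\eps$, and the first part contributes $\Op(s\eps\iota)$. The third contributes $\Op(s\eps^2)$, by \eqref{eq:two} and $\sum_\ell|e_\ell|\alpha_\ell\le1$. For the second, note that $\langle e^*,\alpha\rangle_k=\langle e,u\rangle_k$. By \eqref{eq:first} and \eqref{eq:eigen}, it contributes
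\[
-\eps\,\X_k[E^*\tilde Kv'(Y)]=-\eps\,\frac{\langle e,u\rangle_k}{2-q}\,\frac q2\,\gamma[v'']+\Op(s\eps^2).
\]

Adding up and using \eqref{eq:vmom}, the coefficient of $\eps\langle e,u\rangle_k$ is
\[
\Big(\frac14+\frac q{2(2-q)}\Big)\frac{4sq}{4-q^2}=\frac{sq}{(2-q)^2}=s\Lambda .
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Summing the errors across loci and generations}
Define
\[
\check m_k:=m_\circ+\sum_{k_1\le j<k\wedge\tau}\big(\mathsf D_j/N+\zeta_{j+1}\big).
\]
\begin{prop}\label{prop:sum}
We have $\frac1L\sum_\ell\max_{k\le\tau}|m_k^\ell-\check m_k^\ell|^2\prec L^{-2/9}$.
\end{prop}
\begin{proof}
Up to time $k_1\wedge\tau$, the predictable increments of $m$ have total length $\Op(sk_1)=\Op(1)$ by \eqref{eq:crude}. The sampling errors add up to $\Op(\eps)$ in each coordinate. So $\sum_\ell\max_{k\le k_1\wedge\tau}|m_k^\ell-m_\circ^\ell|^2\prec1$. For $k\ge k_1$ we have $|\pi_k-m_k|_\infty\prec\eps$ by \eqref{eq:first}. It is therefore enough to compare the increments of $\pi$ and $\check m$ after time $k_1$.

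Let $b_k:=\alpha(1-m_k^2)/\sigma_k^2$. Then
\[
\alpha\cdot b_k=1,\qquad\langle e,\alpha\rangle_k=\sigma_k^2\,e\cdot b_k,\qquad|b_k|_\infty\le C\eps,\qquad|b_k-b_j|\le C\eps|m_k-m_j| ,
\]
and $\mathsf D_k=\mathsf F_k-(\alpha\cdot\mathsf F_k)b_k$. Consequently
\[
\pi_{k+1}-\pi_k-\zeta_{k+1}-\mathsf D_k/N=R_k'+\omega_kb_k,
\]
where $R_k':=R_k-(\alpha\cdot R_k)b_k$ and $\omega_k:=\alpha\cdot(\pi_{k+1}-\pi_k-\zeta_{k+1})$. Proposition \ref{prop:drift} with $e=\alpha$ gives $\alpha\cdot R_k\prec s\eps$, and hence $\omega_k\prec s\eps$.

\textbf{Step 1: the directions transverse to the trait.} Let $e$ be $\F_{k-4n}$-measurable, and set $e':=e-(e\cdot b_{k-4n})\alpha$. Then $e'\cdot b_{k-4n}=0$, so $\langle e',\alpha\rangle_k\prec\eps|e|$. By Proposition \ref{prop:drift},
\begin{equation}\label{eq:weak}
e\cdot R_k'=e'\cdot R_k+(\alpha\cdot R_k)\;e\cdot(b_{k-4n}-b_k)\prec s\eps^2|e|\le C|e|/N .
\end{equation}
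Taking coordinate vectors, $|R_k'|_\infty\prec1/N$. The sum $\Sigma_k:=\sum_{k_1\le j<k\wedge\tau}R_j'$ is $\F_k$-measurable. So we may take $e=\Sigma_{k-4n}$ in \eqref{eq:weak}, and
\[
|\Sigma_{k+1}|^2-|\Sigma_k|^2=2\,\Sigma_{k-4n}\cdot R_k'+\Op(L/N^2)\prec|\Sigma_{k-4n}|/N+L/N^2 .
\]
Summing over $k$ gives $\max_k|\Sigma_k|^2\prec\max_k|\Sigma_k|+1$. Hence $\max_k|\Sigma_k|\prec1$.

\textbf{Step 2: the direction of the trait.} By \eqref{eq:gauss}, for $k\ge k_1$,
\[
\alpha\cdot\pi_k-\sqrt Lz^*=y_k+P_k[(y-y_k)v_k]\prec\eps .
\]
Cut time into $O(L^{2/3})$ blocks of $\lceil L^{1/3}/s\rceil$ generations. Over any initial part of a block, the increments of $\alpha\cdot\pi$ telescope, and Lemma \ref{lem:sample} bounds the sum of the $\alpha\cdot\zeta_{j+1}$. Thus $\sum_j\omega_j\prec L^{-1/3}$ there. Within a block, $b_j$ varies by $\Op(\eps L^{1/3})$, by \eqref{eq:move}. Freezing $b_j$ at the start of each block, we get
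\[
\max_{k\le\tau}\Big|\sum_{k_1\le j<k}\omega_jb_j\Big|\prec L^{2/3}L^{-1/3}+N\cdot s\eps\cdot\eps L^{1/3}\le CL^{1/3}.
\]

\textbf{Step 3: uniformity in time.} The accumulated error $\sum_{k_1\le j<k\wedge\tau}(R_j'+\omega_jb_j)$ has norm $\Op(L^{1/3})$ at each time $k$. Each of its coordinates moves by $\Op(1/N)$ per generation. Take a regular grid of about $L^{1/9}$ times. The average over $\ell$ of the squared maximum is then $\Op(L^{1/9}L^{-1/3}+L^{-2/9})$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:chaos} and \ref{thm:trait}}\label{sec:ccl}
\textbf{The noise.} Given $\F_k$, each $\zeta^\ell_{k+1}$ is an average of $N$ independent, centered and bounded variables. So $\EE[|\zeta_{k+1}^\ell|^r\mid\F_k]\le C_rN^{-r/2}$. The conditional covariance matrix of $\zeta_{k+1}$ is $\mathsf Q_k/N$, where $\mathsf Q_k$ is the covariance matrix of $\tg\,v(Y)$ under $\Phi_k$. For $k\ge k_1$,
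\begin{equation}\label{eq:Q}
\mathsf Q_k^{\ell\ell}=\Gamma\,\big(1-(m_k^\ell)^2\big)+\Op(\eps),\qquad\|\mathsf Q_k\|\prec1,
\end{equation}
with $\Gamma$ evaluated at $(s,\sigma_k^2)$. For the first estimate, use $(\tg^\ell)^2=1-(m_k^\ell)^2-2m_k^\ell\tg^\ell$. We have $\Phi_k[v(Y)^2]=\gamma[v^2]+\Op(\eps)$, and $\Phi_k[\tg^\ell\phi(Y)]\prec\eps$ for tame $\phi$ by \eqref{eq:rec1} and \eqref{eq:first}. For the second, $v$ is bounded and $\Phi_k[(e\cdot\tg)^2]\le C(1+\|\mathsf C_k\|)|e|^2$ for all $e$.

\textbf{Tightness.} We now follow the usual martingale method \cite{Szn}. Let $\mathcal M_L$ be the empirical measure of the pairs $(a_\ell,(m^\ell_{tN\wedge\tau})_{t\le T})$, and let $\check{\mathcal M}_L$ be its analogue for $\check m$. By Proposition \ref{prop:sum}, their distance tends to zero in probability. Burkholder's inequality gives $\EE|\check m_k^\ell-\check m_j^\ell|^4\le C((k-j)/N)^2$. By Kolmogorov's criterion the mean measures of $\check{\mathcal M}_L$ are tight. Hence $(\mathcal M_L,T\wedge\tau/N)$ is tight. Let $(\mathcal M,t_0)$ be a limit in law along a subsequence.

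\textbf{Identification.} Take $\varphi\in\mathcal C^3_b(\RR)$, times $t_1<t_2\le T$, and a bounded Lipschitz function $\Upsilon$ of $a$ and of the path up to time $t_1$. Writing $\xi_t$ for the marginals of $\mathcal M$, set
\[
\mathcal I(\mathcal M,t_0):=\mathcal M\Big[\Upsilon\cdot\Big(\varphi(m_{t_2})-\varphi(m_{t_1})-\int_{t_1\wedge t_0}^{t_2\wedge t_0}\big(\mathsf D_{\xi_t}\varphi'+\tfrac12\Gamma(1-m^2)\varphi''\big)(a,m_t)\,\dd t\Big)\Big].
\]
In the coefficients we use $s_\infty$ and replace $\sigma^2(\xi_t)$ by $\sigma^2(\xi_t)\vee c_0$, so that $\mathcal I$ is bounded and continuous.

Expand $\varphi(\check m^\ell_{k+1})-\varphi(\check m_k^\ell)$ by Taylor's formula and sum over $k$. The third-order terms, and the fluctuations of $(\zeta_{k+1}^\ell)^2$ around its conditional mean, add up to $O(N^{-1/2})$ in expected absolute value. By \eqref{eq:Q}, Proposition \ref{prop:sum} and $k_1/N\to0$,
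\[
\mathcal I(\mathcal M_L,T\wedge\tau/N)=\sum_k\frac1L\sum_\ell\Upsilon_\ell\,\varphi'(\check m_k^\ell)\,\zeta_{k+1}^\ell+o_{\PP}(1).
\]
Here $\Upsilon_\ell$ is the value of $\Upsilon$ at locus $\ell$, and the sum is over $k_1\vee\lceil t_1N\rceil\le k<\tau\wedge\lfloor t_2N\rfloor$. It is a martingale sum, with bracket at most $C\max_k\|\mathsf Q_k\|/L\prec1/L$. So it tends to zero in probability.

Thus $\mathcal I(\mathcal M,t_0)=0$ almost surely, simultaneously for a countable determining family of $(\varphi,t_1,t_2,\Upsilon)$. By (G1) and continuity, $\sigma^2(\xi_t)\ge c_0$ for all $t$, so the truncation has no effect. Almost surely, $\mathcal M$ is therefore the law of a solution of \eqref{eq:limitm} on $[0,t_0]$, stopped at time $t_0$.

\textbf{Removing the stopping time.} By the choice of $c_0$, we have $\sigma^2(\xi_T)=\sigma^2(\xi_{t_0})\ge2c_0$ almost surely. With \eqref{eq:exit}, this implies
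\begin{equation}\label{eq:tau}
\PP(\tau=\lceil TN\rceil)\longrightarrow1 .
\end{equation}
So $t_0=T$, and \eqref{eq:limitm} has a solution on $[0,T]$. It is unique by Proposition \ref{prop:unique}, so $\mathcal M$ is deterministic and the whole sequence converges in probability. This proves Theorem \ref{thm:chaos}.

The bounds of Theorem \ref{thm:trait} follow from \eqref{eq:tau} and Propositions \ref{prop:LD} and \ref{prop:normal}, since the norm $\|\cdot\|$ controls the first two moments. The limit of $V_{\lfloor tN\rfloor}$ follows from \eqref{eq:relax} and Theorem \ref{thm:chaos}.\qed

\subsection{Fluctuations of the trait mean}
\begin{proof}[Proof of Theorem \ref{thm:mean}]
Take $T>t$ and $k\ge k_1$. We have $\eps\Delta_k=P_k[\vs]\prec\eps$, since $\vs$ is odd. The function $(\vs-y)/s$ is tame, so \eqref{eq:seg0} gives
\begin{equation}\label{eq:meanstep}
\Phi_k^0[\vs(Y)]=\XX_k[\G\vs(\bar Y)]+\tfrac12\XX_k\big[(H-\sigma_k^2/2)\,\G\vs''(\bar Y)\big]+\Op(s\eps^2).
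\end{equation}
In the first term, expand $\hat P_k^{\otimes2}$ around $\hat\gamma^{\otimes2}$. The constant part is zero by parity. The quadratic part $(\hat P_k-\hat\gamma)^{\otimes2}$ annihilates affine functions, so it contributes $\Op(s\eps^2)$. By \eqref{eq:eigen}, the linear part is
\[
2\frac{\gamma[w]}{P_k[w]}P_k[K\vs]=q\eps\Delta_k+\Op(s\eps^2).
\]
In the second term of \eqref{eq:meanstep}, insert $H-\sigma_k^2/2=-\eps\bar U-\frac12\alpha^2\cdot(\tg\tg')$, with $u$ from \eqref{eq:u}. By \eqref{eq:first} and \eqref{eq:two}, this term is
\[
-\frac\eps2\,\frac{\langle u,\alpha\rangle_k}{2-q}\,\frac q2\,\gamma[\vs''']+\Op(s\eps^2).
\]
By \eqref{eq:mut}, mutation adds $\gamma[\vs']\,\alpha\cdot\vartheta(m_k)/N+\Op(s\eps^2)$. Finally, $y(v_{k+1}-v_k)/(s\eps)$ is odd and tame, so updating the weight costs $\Op(s\eps^2)$. Using \eqref{eq:vmom}, \eqref{eq:vsmom} and $1-q=sqV$, we arrive at
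\begin{equation}\label{eq:AR}
\Delta_{k+1}=q\Delta_k+(1-q)\Delta_k^*+\sqrt L\,(\X_{k+1}-\Phi_k)[\vs(Y)]+\Op(s\eps),
\end{equation}
where
\[
\Delta_k^*:=\frac{1-\varrho}{qV}\,\frac1L\sum_\ell\left(\frac{3q^2a_\ell^3m_k^\ell\big(1-(m_k^\ell)^2\big)}{(2-q)(4-q^2)}+\frac{a_\ell\vartheta(m_k^\ell)}{2\kappa}\right).
\]
The noise in \eqref{eq:AR} has conditional variance $\frac s{2\kappa}\big(\gamma[\vs^2]+\Op(\eps)\big)$.

Start the recursion at $k_0=\lfloor tN\rfloor-\lceil n/s\rceil$. During the next $O(n/s)$ generations, $|m_k-m_{k_0}|\prec1$. So $\sigma_k^2$ and $\Delta_k^*$ vary by $\Op(\eps)$, and $q$ by $\Op(s\eps)$. We may thus freeze the coefficients of \eqref{eq:AR} at time $k_0$ without changing the order of the error. Since $1-q\ge cs$, the initial value is forgotten. For $k\ge\lfloor tN\rfloor$ in this window,
\[
\Delta_k=\Delta_{k_0}^*+\sum_{k_0\le j<k}q^{k-1-j}\sqrt L\,(\X_{j+1}-\Phi_j)[Yv_j(Y)]+\Op(\eps).
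\]
View the sum as a martingale array with one term per birth. The conditional fourth moments add up to $\Op(1/N)$. The predictable covariance between the sums for $k$ and $k'$ is
\[
\frac{s\,\gamma[\vs^2]}{2\kappa(1-q^2)}\,q^{|k-k'|}+\Op(\eps)=\frac{\Gamma(1-\varrho)}{2\kappa q(1+q)(1+\varrho)}\,q^{|k-k'|}+\Op(\eps).
\]
By Theorem \ref{thm:chaos}, the frozen coefficients converge in probability, and $\Delta^*_{k_0}\to\Delta^*$. The martingale central limit theorem gives part 1. If $s_\infty=0$, the variance tends to $1/(4\kappa)$ and $q^{uN/L}\to e^{-2\kappa\bar\sigma_t^2u}$, which gives part 2. Omitting the weight changes $\Delta_k$ by $\sqrt LP_k[y(v_k-1)]\prec s$, and this tends to zero if $N\ge L^{1+\delta}$.
\end{proof}

\appendix
\section{Appendix: sampling errors}
\begin{proof}[Proof of Lemma \ref{lem:sample}]
Fix $r\ge2$. Set $F_k$ to zero on the $\F_k$-measurable event $\{\Phi_k[|F_k|^r]>L\}$; with high probability this changes nothing. Condition on $\F_k$, symmetrize the sum over the $N$ children with independent signs, and order the children by decreasing trait. The supremum over $y$ is then bounded by the maximum of the partial sums. Doob's and Khintchine's inequalities give
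\[
\EE\Big[\sup_y\big|(\X_{k+1}-\Phi_k)[F_k\mathbf 1_{Y>y}]\big|^r\ \Big|\ \F_k\Big]\le C_rN^{-r/2}\,\Phi_k[|F_k|^r]\le C_rLN^{-r/2}.
\]
By Burkholder's inequality, the sum over generations $j\le i<k$ then has $r$-th moment at most $C_rL((k-j)/N)^{r/2}$. Markov's inequality with $r$ large proves the first two claims.

For the third, let $p$ be the exponent in the definition of tameness, and write $\phi(y)=(1+y^2)^{p+1}\psi(y)$. Then $\psi(Y)=\int\psi'(y)\mathbf 1_{Y>y}\,\dd y$ and $\int|\psi'|\prec1$. Apply the first claim to $F_k(1+Y^2)^{p+1}$. The resulting bound is pathwise in $\phi$, so $\phi$ need not be adapted.
\end{proof}

\end{document}
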